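\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{\bf Definition}
\newtheorem{eg}[thm]{\bf Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\LM}{\mathrm{LM}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\col}{col}

\title[SAGBI bases for Kronecker quivers]{A short proof of the SAGBI basis theorem for Kronecker quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

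\begin{document}

\begin{abstract}
Heuberger and Kalashnikov proved that primitive semi-standard linked tableaux index a SAGBI basis for the semi-invariants of a generalized Kronecker quiver, and they listed the finitely many primitive pairs for the dimension vector $(2,2)$. We give short proofs of both results. The leading term of the semi-invariant of a pair, including its coefficient, is found by one induction and one sum of squares. The list for $(2,2)$ comes from a greedy factorization of monomials. Apart from the classical description of the Pl\"ucker coordinate ring, the proofs are self-contained.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A useful way to study a GIT quotient of a vector space is to degenerate it to a toric variety. Such a degeneration exists whenever the coordinate ring has a finite SAGBI basis, in the sense of Robbiano--Sweedler \cite{RS}. The model case is the Grassmannian, where the leading monomials of the coordinate ring are recorded by semi-standard tableaux and the result is the Gelfand--Cetlin degeneration \cite{GL}. Heuberger and Kalashnikov \cite{HK} extended this description of leading monomials to generalized Kronecker quivers, replacing tableaux by \emph{linked pairs} of tableaux.

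In this paper, we simplify the two difficult steps of their work:
\begin{itemize}
\item We compute the leading term of the semi-invariant of a semi-standard linked pair, with no case analysis on the positions of boxes.
\item We classify the primitive pairs for the dimension vector $(2,2)$ by factoring every leading monomial in a single pass through the arrows.
\end{itemize}

Some notation is needed for the statements. We work over $\CC$. Let $Q$ be the quiver with vertices $0,1$ and $K$ arrows from $0$ to $1$, and let $\br=(r_0,r_1)$ be a pair of positive integers. The $i^{th}$ arrow carries an $r_1\times r_0$ matrix of variables $M_i=[x^i_{jk}]$. Write $\SI(Q,\br)$ for the ring of semi-invariants of $\GL(r_0)\times\GL(r_1)$. Tuples of integers are always compared lexicographically. As in \cite{HK}, the term order is the lexicographic one for which
\[x^i_{jk}>x^n_{pq}\quad\Longleftrightarrow\quad (i,j,k)<(n,p,q),\]
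and $\LM(f)$ is the leading monomial of $f$.

Consider two rectangular tableaux. The first, $T^+$, has $r_1$ rows, and its labels are pairs $ik$ with $1\le i\le K$ and $1\le k\le r_0$. The second, $T^-$, has $r_0$ rows, and its labels are pairs $ij$ with $1\le i\le K$ and $1\le j\le r_1$. A label $ik$ in row $j$ of $T^+$ stands for the variable $x^i_{jk}$, and so does a label $ij$ in row $k$ of $T^-$. Let $\Mon(T^+)$ and $\Mon(T^-)$ be the products of these variables. A \emph{link} is a bijection between the boxes of $T^+$ and of $T^-$ under which corresponding boxes stand for the same variable. The two tableaux and a link form a \emph{linked pair} $T^\pm$, whose common monomial is $\Mon(T^\pm)$.

A tableau is semi-standard if its rows increase weakly and its columns increase strictly. A linked pair is \emph{semi-standard} if both tableaux are, and the link preserves the left-to-right order of the boxes standing for any one variable. A non-empty semi-standard pair is \emph{primitive} if its monomial is not the product of the monomials of two non-empty semi-standard pairs. Every linked pair determines a Domokos--Zubkov semi-invariant $f_{T^\pm}$ \cite{DZ,HK}, recalled in Definition \ref{def:f}.

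\begin{thm}[{\cite[Theorems 1.2 and 5.6]{HK}}]\label{thm:sagbi}
If $T^\pm$ is a semi-standard linked pair, then $\LM(f_{T^\pm})=\Mon(T^\pm)$. These semi-invariants are a vector space basis of $\SI(Q,\br)$, and those with $T^\pm$ primitive are a SAGBI basis.
\end{thm}

\begin{thm}[{\cite[Theorems 1.3 and 7.10]{HK}}]\label{thm:two}
Let $\br=(2,2)$. The primitive pairs are exactly the semi-standard pairs
\[
T^+=\begin{array}{|c|c|c|c|c|}\hline
a1&c_12&\cdots&c_{l-1}2&c_l2\\\hline
b_11&b_21&\cdots&b_l1&d2\\\hline\end{array}
\qquad
T^-=\begin{array}{|c|c|c|c|c|}\hline
a1&b_12&\cdots&b_{l-1}2&b_l2\\\hline
c_11&c_21&\cdots&c_l1&d2\\\hline\end{array}
\]
with $l\ge0$, where for $l=0$ each tableau is the single column $a1,d2$. They have at most $\max(1,K-1)$ columns. In particular, the SAGBI basis is finite.
\end{thm}

The substance of Theorem \ref{thm:sagbi} is its first sentence. The polynomial $f_{T^\pm}$ is a signed sum over permutations of the columns of both tableaux. One must show that no summand exceeds $\Mon(T^\pm)$, and that the summands equal to it do not cancel. The proof in \cite[Proposition 5.5]{HK} reduces to permutations preserving the first digits, and then inducts on the labels, following each label through three boxes and separating cases according to their positions. We keep an induction on the variables, but track only the pair $(i,k-j)$. This pair is monotone down the columns of $T^+$, while $(i,j-k)$ is monotone down the columns of $T^-$. The two tableaux therefore bound $k-j$ from opposite sides. A sum of squares then settles the signs.

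Theorem \ref{thm:two} is proved in \cite[\S7]{HK} by excluding a long list of configurations and then extracting sub-tableaux along arithmetic progressions. Our factorization retains a trace of those progressions, but no configurations need to be excluded.

Kalashnikov \cite{K} later proved finiteness for every $\br$, by writing semi-standardness as a system of linear inequalities and applying Gordan's lemma. That paper takes Theorem \ref{thm:sagbi} from \cite{HK}, and its argument does not identify the primitive pairs. We use the same inequalities as the starting point for Theorem \ref{thm:two}. Sums of the same form as $f_{T^\pm}$ also appear in earlier work of Tange \cite{T} and Dent--Tange \cite{DT}, who use Specht modules and good filtrations to obtain bases of spaces of highest weight vectors. No result of these papers or of \cite{HK} is assumed below. The straightening laws for general quivers \cite[Theorem 1.1]{HK} are a separate result, which we neither use nor reprove.

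\medskip
\paragraph{\textbf{Plan of the paper}} The classical input is stated in \S\ref{sec:background}, and the semi-invariants $f_{T^\pm}$ are defined in \S\ref{sec:det}. We compute their leading terms in \S\ref{sec:leading} and deduce Theorem \ref{thm:sagbi} in \S\ref{sec:sagbi}. Theorem \ref{thm:two} is proved in \S\ref{sec:two}. The new arguments are those for Propositions \ref{prop:main} and \ref{prop:strands}.

\section{Background}\label{sec:background}
\subsection{Semi-invariants and SAGBI bases}
The groups $\GL(r_1)$ and $\GL(r_0)$ act by row operations on $A_R$ and by column operations on $A_C$ respectively, where
\[A_R=\begin{bmatrix}M_1&\cdots&M_K\end{bmatrix},\qquad
A_C=\begin{bmatrix}M_1\\ \vdots\\ M_K\end{bmatrix}.\]
The ring $\SI(Q,\br)$ consists of the polynomials fixed by $\SL(r_0)\times\SL(r_1)$. A subset of it is a \emph{SAGBI basis} if the leading monomial of each non-zero element of the ring is a product of leading monomials of elements of the subset.

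The labels $ik$ index the columns of $A_R$ in order, and the labels $ij$ index the rows of $A_C$ in order. In any submatrix of $A_R$ or $A_C$, the upper left entry is the largest variable. Hence every minor of either matrix has its diagonal as leading monomial.

\subsection{The Grassmannian}
We use the first fundamental theorem for $\SL(r)$, combined with the standard monomial basis of the Pl\"ucker ring.

\begin{thm}[{see \cite[\S\S3.1--3.2]{St}}]\label{thm:classical}
Let $A$ be a matrix of variables with $r$ rows. For a rectangular tableau $T$ with $r$ rows, labeled by column indices of $A$, let $D(T)$ be the product of the maximal minors of $A$ specified by the columns of $T$. The $D(T)$ with $T$ semi-standard are a basis of $\CC[A]^{\SL(r)}$.
\end{thm}

\section{Determinantal semi-invariants}\label{sec:det}
Let $T^\pm$ be a linked pair. Use the link to identify the boxes of $T^+$ and of $T^-$ with a single set $B$. If $b\in B$ stands for $x^i_{jk}$, we say that its \emph{type} is
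\[(i(b),j(b),k(b))=(i,j,k).\]
Thus $b$ lies in row $j(b)$ of $T^+$ and in row $k(b)$ of $T^-$. Let $\col^\pm(b)$ be the number of its column in $T^\pm$, and let $\Sym^\pm$ be the group of permutations of $B$ that preserve $\col^\pm$.

\begin{mydef}\label{def:f}
The polynomial associated to $T^\pm$ is
\[f_{T^\pm}=\sum_{\alpha\in\Sym^+}\ \sum_{\beta\in\Sym^-}\sign(\alpha)\sign(\beta)\,m_{\alpha,\beta},
\qquad
m_{\alpha,\beta}=\prod_{b\in B}x^{i(b)}_{j(\alpha b),\,k(\beta b)}.\]
\end{mydef}

This is the polynomial of \cite[\S3]{HK}: in $T^+$, the permutation $\alpha$ moves labels within their columns, and $\beta$ changes their second digits.

\begin{lem}\label{lem:inv}
The polynomial $f_{T^\pm}$ lies in $\SI(Q,\br)$.
\end{lem}
\begin{proof}
For fixed $\beta$, the sum $\sum_\alpha\sign(\alpha)m_{\alpha,\beta}$ is a product of determinants, one for each column of $T^+$, and each is formed from $r_1$ columns of $A_R$. So $f_{T^\pm}$ is fixed by $\SL(r_1)$. Summing first over $\beta$, and using rows of $A_C$, shows that it is fixed by $\SL(r_0)$.
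\end{proof}

\section{Leading terms for the Kronecker quiver}\label{sec:leading}
We begin with the easy direction, where the argument is that of \cite[Proposition 5.2]{HK}.

\begin{prop}\label{prop:easy}
If $0\neq f\in\SI(Q,\br)$, then $\LM(f)=\Mon(T^\pm)$ for a unique semi-standard linked pair $T^\pm$.
\end{prop}
\begin{proof}
Expand $f$ in the basis of Theorem \ref{thm:classical} for $A_R$. We have $\LM(D(T))=\Mon(T)$, and these monomials are distinct, since a tableau with weakly increasing rows is determined by its monomial. Hence $\LM(f)=\Mon(T^+)$ for a unique semi-standard $T^+$. Using the transpose of $A_C$, we also get $\LM(f)=\Mon(T^-)$ for a unique semi-standard $T^-$. Each variable occupies equally many boxes in $T^+$ and $T^-$, and the link must match these from left to right.
\end{proof}

For the converse, define for each box $b$
\[\delta(b)=k(b)-j(b),\qquad h^+(b)=(i(b),\delta(b)),\qquad h^-(b)=(i(b),-\delta(b)).\]

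\begin{lem}\label{lem:mono}
In a semi-standard linked pair, $h^+$ increases weakly down the columns of $T^+$, and $h^-$ increases weakly down the columns of $T^-$.
\end{lem}
\begin{proof}
A step down a column of $T^+$ raises $j$ by exactly one. It either raises $i$, or fixes $i$ and raises $k$ by at least one. For $T^-$, exchange $j$ and $k$.
\end{proof}

\begin{prop}\label{prop:main}
Let $T^\pm$ be a semi-standard linked pair, and let $W$ be the group of permutations of $B$ preserving $i$, $\col^+$ and $\col^-$. The leading term of $f_{T^\pm}$ is $|W|\cdot\Mon(T^\pm)$.
\end{prop}
\begin{proof}
Each pair $(\alpha,\alpha)$ with $\alpha\in W$ contributes $+\Mon(T^\pm)$ to $f_{T^\pm}$. It therefore suffices to fix $(\alpha,\beta)$ with $m_{\alpha,\beta}\ge\Mon(T^\pm)$ and prove that $\alpha=\beta\in W$.

For a triple $t=(n,p,q)$, let $B_t$ be the set of boxes of type $t$, and let
\[B'_t=\{b\in B:\ i(b)=n,\ j(\alpha b)=p,\ k(\beta b)=q\}.\]
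The exponent of $x^n_{pq}$ is $|B_t|$ in $\Mon(T^\pm)$, and $|B'_t|$ in $m_{\alpha,\beta}$.

\medskip
\noindent\underline{Claim:} For every $t=(n,p,q)$, we have $\alpha B'_t=\beta B'_t=B_t$, and $\delta=q-p$ on $B'_t$.
\medskip

Assume the claim for all triples smaller than $t$. Call a box \emph{old} if its type is smaller than $t$, and \emph{new} otherwise. By assumption, each of $\alpha$ and $\beta$ maps $\bigcup_{s<t}B'_s$ onto the set of old boxes, and applying $\alpha^{-1}$ or $\beta^{-1}$ to an old box changes neither $i$ nor $\delta$.

Let $b\in B'_t$, so that $\alpha b$ and $\beta b$ are new. Let $b^+$ be the first new box in the sequence $b,\alpha^{-1}b,\alpha^{-2}b,\dots$; there is one, because the sequence reaches $\alpha b$. Define $b^-$ in the same way using $\beta$. Then $b^\pm$ is in the same column of $T^\pm$ as $b$, and
\[i(b^\pm)=n,\qquad \delta(b^\pm)=\delta(b),\qquad j(b^\pm)\ge p,\]
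where the inequality holds because $b^\pm$ is new. Since $j(\alpha b)=p$, the box $\alpha b$ lies weakly above $b^+$ in their column of $T^+$. Therefore
\begin{equation}\label{eq:plus}
(n,q-p)\ \le\ h^+(\alpha b)\ \le\ h^+(b^+)=(n,\delta(b)).
\end{equation}
The first inequality holds because $\alpha b$ is a new box with $j(\alpha b)=p$, and the second is Lemma \ref{lem:mono}. In particular $\delta(b)\ge q-p$, so $k(b^-)=j(b^-)+\delta(b)\ge q$. As $\beta b$ is a new box with $k(\beta b)=q$, it lies weakly above $b^-$ in their column of $T^-$, and in the same way
\begin{equation}\label{eq:minus}
(n,p-q)\ \le\ h^-(\beta b)\ \le\ h^-(b^-)=(n,-\delta(b)).
\end{equation}
Together, \eqref{eq:plus} and \eqref{eq:minus} force $\delta(b)=q-p$, and hence equality throughout. So $\alpha b$ and $\beta b$ both have type $t$.

We have shown that $\alpha$ and $\beta$ map $B'_t$ into $B_t$. On the other hand, $|B'_s|=|B_s|$ for all $s<t$, so $m_{\alpha,\beta}\ge\Mon(T^\pm)$ gives $|B'_t|\ge|B_t|$. This proves the claim.

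By the claim, $\alpha$ preserves $i$, and $\gamma=\beta\alpha^{-1}$ preserves each $B_t$. It remains to see that $\gamma$ is the identity. Since $\alpha$ preserves $\col^+$ and $\beta$ preserves $\col^-$,
\[\sum_b\col^+(b)\col^-(\gamma b)=\sum_b\col^+(\alpha b)\col^-(\beta b)=\sum_b\col^+(b)\col^-(b).\]
In both tableaux, the boxes of $B_t$ are consecutive in a row, and they occur in the same order. So $\col^+-\col^-$ is constant on $B_t$, and we obtain
\begin{align*}
0&=\sum_b\col^+(b)\bigl(\col^-(b)-\col^-(\gamma b)\bigr)\\
&=\sum_b\col^+(b)\bigl(\col^+(b)-\col^+(\gamma b)\bigr)
=\frac12\sum_b\bigl(\col^+(b)-\col^+(\gamma b)\bigr)^2.
\end{align*}
Thus $\gamma b$ has the same column in $T^+$ as $b$. It also has the same row, so $\gamma b=b$.
\end{proof}

\begin{rem}
The condition on the link enters only in the last paragraph, and it cannot be omitted. Take $K=1$, $\br=(3,3)$ and the tableaux with monomial $(x^1_{11}x^1_{22}x^1_{33})^3$, but link them so that $\col^-\equiv\col^++j \pmod 3$. Then $f_{T^\pm}$ is a multiple of $\det(M_1)^3$. Up to sign, its value at the identity matrix is the Alon--Tarsi signed count \cite{AT} of Latin squares of order three. Exchanging two rows of such a square reverses its sign, so $f_{T^\pm}=0$.
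\end{rem}

\section{SAGBI bases for the Kronecker quiver}\label{sec:sagbi}
\begin{proof}[Proof of Theorem \ref{thm:sagbi}]
The first statement follows from Proposition \ref{prop:main}. By Lemma \ref{lem:inv} and Proposition \ref{prop:easy}, the $f_{T^\pm}$ with $T^\pm$ semi-standard then realize each leading monomial of $\SI(Q,\br)$ exactly once. So they are linearly independent, and repeatedly canceling leading terms shows that they span. By induction on the degree, the monomial of any semi-standard pair is a product of monomials of primitive pairs. This is the SAGBI property.
\end{proof}

Let $\Gamma$ be the set of exponent vectors of the monomials of semi-standard linked pairs. Any vector $e=(e^i_{jk})$ of non-negative integers determines two arrays with weakly increasing rows: put $e^i_{jk}$ labels $ik$ in row $j$ of $T^+$, and $e^i_{jk}$ labels $ij$ in row $k$ of $T^-$. Then $e\in\Gamma$ if and only if, in each array, the rows have equal length and
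\begin{equation}\label{eq:GC}
\#\{\text{labels}\le\lambda\text{ in row }p+1\}\ \le\ \#\{\text{labels}<\lambda\text{ in row }p\}
\end{equation}
for every label $\lambda$ and all consecutive rows $p,p+1$. Indeed, \eqref{eq:GC} says that each label $\le\lambda$ in row $p+1$ sits under a label $<\lambda$. For completeness, we include Kalashnikov's application of these conditions.

\begin{cor}[{\cite[Corollary 3.5]{K}}]
For every $K$ and $\br$, the SAGBI basis of Theorem \ref{thm:sagbi} is finite.
\end{cor}
\begin{proof}
The set $\Gamma$ consists of the non-negative integer solutions of finitely many homogeneous linear equations and inequalities with integer coefficients. By Gordan's lemma it is a finitely generated monoid. Any generating set contains the exponent vectors of all primitive pairs.
\end{proof}

\section{The $r_0=r_1=2$ case}\label{sec:two}
From now on $\br=(2,2)$. We first make the inequalities \eqref{eq:GC} explicit, and then use them to factor the monomial $x^e$ for each $e\in\Gamma$. For a vector $e$ of non-negative integers, set $H_0=S_0=0$ and, for $1\le i\le K$,
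\[H_i=\sum_{n\le i}(e^n_{11}-e^n_{22}),\qquad S_i=\sum_{n\le i}(e^n_{21}-e^n_{12}),\qquad N_i=\min(H_{i-1},H_i).\]

\begin{lem}\label{lem:ineq}
We have $e\in\Gamma$ if and only if $H_K=S_K=0$ and
\begin{equation}\label{eq:two}
e^i_{21}\le N_i-S_{i-1},\qquad e^i_{12}\le N_i+S_{i-1}\qquad(1\le i\le K).
\end{equation}
In that case $|S_{i-1}|\le N_i$, and $e^i_{21}=e^i_{12}=0$ whenever $N_i=0$.
\end{lem}
\begin{proof}
Counting only labels with first digit less than $i$, the first row of $T^+$ has $H_{i-1}-S_{i-1}$ more labels than the second. So \eqref{eq:GC} for $\lambda=i1$ and for $\lambda=i2$ reads
\[e^i_{21}\le H_{i-1}-S_{i-1},\qquad e^i_{21}\le H_i-S_{i-1},\]
and the rows have equal length when $H_K-S_K=0$. The conditions for $T^-$ are obtained by exchanging $e^i_{21}$ and $e^i_{12}$ for all $i$, which negates each $S_i$. The last sentence follows from \eqref{eq:two}, since $e$ is non-negative.
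\end{proof}

\begin{mydef}
A \emph{strand} is a monomial $x^e$ with $e\in\Gamma$ and $\sum_i e^i_{11}=1$. The \emph{charge} of an arbitrary monomial $x^e$ is $\sum_i(e^i_{21}-e^i_{12})$.
\end{mydef}

The next example shows the idea of the factorization. A variable $x^i_{11}$ opens a new factor, a variable $x^i_{22}$ closes a factor of charge zero, and the other variables are shared among the open factors.

\begin{eg}
Read $x^1_{11}x^2_{21}x^3_{11}x^4_{22}x^5_{12}x^6_{22}$ from left to right. After three steps the open factors are $x^1_{11}x^2_{21}$ and $x^3_{11}$, of charges $1$ and $0$. So $x^4_{22}$ closes the second, and the remaining variables go to the first. The result is
\[(x^1_{11}x^2_{21}x^5_{12}x^6_{22})\,(x^3_{11}x^4_{22}),\]
which is the splitting in \cite[Example 6.2]{HK}.
\end{eg}

\begin{prop}\label{prop:strands}
For every $e\in\Gamma$, the monomial $x^e$ is a product of strands.
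\end{prop}
\begin{proof}
The monomial $x^i_{11}x^i_{22}$ is a strand, and removing it from $x^e$ does not affect the conditions of Lemma \ref{lem:ineq}. We may thus assume that $e^i_{11}e^i_{22}=0$ for all $i$. Then $N_i=H_{i-1}-e^i_{22}$.

Starting with no factors, we distribute the variables of $x^e$ with upper index $i=1,\dots,K$ in turn, so that after step $i$:
\begin{quote}
$(*)$ There are $H_i$ open factors. Their charges sum to $S_i$, and either all lie in $\{0,1\}$ or all lie in $\{0,-1\}$.
\end{quote}
For step $i$, write $N=N_i$, $S=S_{i-1}$, $u=e^i_{21}$ and $v=e^i_{12}$. We describe the step for $S\ge0$; for $S<0$, exchange the roles of the lower indices $21$ and $12$. By $(*)$, exactly $S$ open factors have charge $1$, and the others have charge $0$.
\begin{enumerate}
\item Since $S\le N$, at least $H_{i-1}-N=e^i_{22}$ open factors have charge $0$. Multiply $e^i_{22}$ of them by $x^i_{22}$, and close them.
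\item Number the $N$ remaining open factors $1,\dots,N$, with those of charge $1$ first, and read these numbers modulo $N$. Give the copies of $x^i_{21}$ to the factors $S+1,\dots,S+u$, and the copies of $x^i_{12}$ to the factors $1,\dots,v$. If $N=0$, there is nothing to distribute.
\item Open $e^i_{11}$ new factors, each equal to $x^i_{11}$.
\end{enumerate}
By \eqref{eq:two}, we have $S+u\le N$ and $v\le N+S$. Hence in part (2):
\begin{quote}
$(**)$ A factor of charge $s$ receives at most $1-s$ copies of $x^i_{21}$ and at most $1+s$ copies of $x^i_{12}$.
\end{quote}
In particular, the new charges lie in $\{-1,0,1\}$. The new charge of factor $\nu$ is
\[\#\{1\le n\le S+u:\ n\equiv\nu \bmod N\}-\#\{1\le n\le v:\ n\equiv\nu\bmod N\}.\]
These numbers are all non-negative if $S+u\ge v$, and all non-positive otherwise. They sum to $S+u-v=S_i$. After part (3) there are $N+e^i_{11}=H_i$ open factors, so $(*)$ holds again.

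Since $H_K=0$, every factor is eventually closed. Consider one that is opened at step $a$ and closed at step $d$, and apply Lemma \ref{lem:ineq} to its own exponent vector. For this vector $H_K=S_K=0$. If $a<i<d$, then $N_i=1$, and \eqref{eq:two} is exactly $(**)$. For all other $i$, every term in \eqref{eq:two} is zero. So each factor is a strand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Proposition \ref{prop:strands}, if $e\in\Gamma$ then $x^e$ is a product of exactly $\sum_ie^i_{11}$ strands. This number is additive in $e$ and positive for $e\ne0$. As $\Gamma$ is closed under addition, a pair is primitive if and only if its monomial is a strand.

Let $x^e$ be a strand, with $e^a_{11}=1$. As $H_K=0$, it contains exactly one variable $x^d_{22}$, and $a\le d$ because all $N_i$ are non-negative. We have $N_i=0$ unless $a<i<d$, so by Lemma \ref{lem:ineq} all its other variables have upper index strictly between $a$ and $d$. Since $S_K=0$,
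\[x^e=x^a_{11}\,x^{b_1}_{21}\cdots x^{b_l}_{21}\,x^{c_1}_{12}\cdots x^{c_l}_{12}\,x^d_{22}\]
with $b_1\le\dots\le b_l$ and $c_1\le\dots\le c_l$. The tableaux of this monomial are the ones displayed in the theorem. Conversely, the monomial of any semi-standard pair of that form is a strand.

Finally, if $l\ge1$, reading columns alternately from $T^+$ and $T^-$ gives a chain
\[a<b_1<c_2<b_3<\dots<d\]
of $l+2$ integers between $1$ and $K$. So the number of columns, $l+1$, is at most $\max(1,K-1)$.
\end{proof}

\end{document}
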